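\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\Db}{\bar{\mathcal D}}
\newcommand{\Wb}{\bar W}
\newcommand{\mb}{\bar m}
\newcommand{\lb}{\bar\lambda}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\dg}{{\dot\gamma}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\STr}{\operatorname{STr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}

\title{\large\bf ONE-LOOP EFFECTIVE ACTION OF N=2 SYM THEORY\\
TO ALL ORDERS IN DERIVATIVES\\
FROM HALF-ANALYTIC SUPERFIELDS WITH CENTRAL CHARGES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
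\noindent We evaluate the entire on-shell one-loop effective action of the Cartan
vector multiplets on the Coulomb branch of $N=2$ SYM theory, for any gauge group and
any hypermultiplet content. The answer is one explicit Feynman-parameter formula,
valid for any number of legs $W$ and $\bar W$, all their components and arbitrary
momenta. It rests on a reduction of the massive hypermultiplet and vector multiplet
to a scalar and a spinor coupled to one Clifford-algebra-valued connection. The
holomorphic part, with all derivative corrections, is an average of Seiberg's
prepotential over a momentum-dependent shift of its argument, with a Gaussian
Grassmann weight. In $N=4$ SYM theory the terms of order zero and one in the
fluctuation of $\bar W$ vanish. Those of order two equal the $N=2$ holomorphic terms
times an elementary factor.
\end{abstract}

\section{Introduction}

On the Coulomb branch of an $N=2$ gauge theory, the vacuum values of the Cartan
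superfield strengths act on the charged multiplets as central charges. Harmonic
supergraphs \cite{HSS} adapted to these charges were used in \cite{BBIK} for the
hypermultiplet loop. Eremin and Ivanov \cite{EI} extended the method to the massive
gauge superfields (see also \cite{BS}). They obtained Seiberg's action
$\int d^4x\,d^4\theta\,W^2\ln W$ \cite{Seiberg}, summed over the positive roots, and
verified its cancellation in $N=4$ SYM theory. This result is the local limit of the
supergraphs. It omits the dependence on external momenta and the terms that mix $W$
with $\Wb$.

The two-derivative action is known nonperturbatively \cite{SW}. Much less is known in
superfield form about higher derivatives, even at one loop. The four-derivative term
$\ln W\ln\Wb$ was studied in \cite{DS,BBK}, the action for constant field strengths
in \cite{BKT}, and derivative expansions in \cite{PB}. Kuzenko and McArthur
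\cite{KM1,KM2} gave heat-kernel representations for general backgrounds and evaluated
them for constant ones.

On shell, the action is the generating functional of one-loop amplitudes. In $N=4$
theory the abelian Coulomb-branch superamplitudes were found in closed form for four
and five legs, and in a large-mass expansion for six \cite{CHW,BGHLW}. For $N=2$
theories there are low-multiplicity integrands \cite{JO} and massless MHV integrands
\cite{Bour}. Massive vertex expansions and ambitwistor strings generate $N=4$
Coulomb-branch integrands \cite{EFK,AGM}, with the loop integral still to be done.
The Bern--Kosower rules \cite{BK} perform that integral for any number of bosonic
legs. They leave a sum over contractions of worldline fermions in which space-time
supersymmetry is hidden. We know of no explicit supersymmetric expression for the
full one-loop action of the Cartan sector, or even for its holomorphic part.

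Here we derive both. In Sect.~2 we show that a massive multiplet is described by
superfields obeying half of the Grassmann analyticity conditions, on which its wave
operator takes a very simple form. In Sect.~3 we show that all vertices of this
operator are exponentials in a Clifford algebra, so that the Grassmann algebra of a
loop can be done for any number of legs. Sect.~4 contains the results: the complete
action (\ref{master}), (\ref{full}), its holomorphic part (\ref{hol}), and the exact
relation (\ref{ladder}) between $N=2$ and $N=4$ theories. The result of \cite{EI} is
the limit of (\ref{hol}) at infinite conjugate central charge. Appendix A contains
the operator algebra. Appendix B treats the determinants, gauge independence and the
local terms.

Several ingredients have precedents. Eliminating one chirality of a massive field is
the second-order formalism of \cite{CS}. Clifford-valued vertices occur for the
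light-cone superparticle \cite{GGK}, and connections on chiral superspace in
\cite{CH}. Our Clifford algebra is that of the singlet deformation of $N=(1,1)$
superspace, and our field-dependent change of frame resembles the Seiberg--Witten map
found for it in \cite{FILSZ}. The loop momentum is integrated as in \cite{BK}.

\section{Linearized N=2 equations in the presence of central charges}

We work in complexified Euclidean space. For all three kinds of doublet index,
$\epsilon^{12}=\epsilon_{12}=1$, $X_\alpha=\epsilon_{\alpha\beta}X^\beta$ and
$X^\beta=X_\alpha\epsilon^{\alpha\beta}$. The harmonic projections $+,-$ are the
components $i=1,2$ in an arbitrary unimodular frame. Vectors are
$p_{\alpha\da}=(\sigma_\mu)_{\alpha\da}p_\mu$, with $\sigma_\mu=(i\vec\tau,1)$ and
$p\cdot q=\frac12\epsilon^{\alpha\beta}\epsilon^{\da\db}p_{\alpha\da}q_{\beta\db}$.
We put $\bar\sigma_\mu=\sigma_\mu^\dagger$ and
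$\bar\sigma_\mu\sigma_\nu=\delta_{\mu\nu}+\bar\sigma_{\mu\nu}$.

With the coupling absorbed in the fields, the $N=2$ SYM constraints \cite{GSW} are
\begin{equation}
\{\D^i_\alpha,\D^j_\beta\}=\epsilon^{ij}\epsilon_{\alpha\beta}\Wb,\qquad
\{\Db^i_\da,\Db^j_\db\}=\epsilon^{ij}\epsilon_{\da\db}W,\qquad
\{\D^i_\alpha,\Db^j_\db\}=\epsilon^{ij}\D_{\alpha\db}. \label{alg}
\end{equation}
Let $\lambda^i_\alpha=[\D^i_\alpha,W]$ and $\lb^i_\da=[\Db^i_\da,\Wb]$. The Bianchi
identities give $[\D^i_\alpha,\Wb]=[\Db^i_\da,W]=0$ and
\begin{equation}
[\D^i_\alpha,\D_{\beta\db}]=\epsilon_{\alpha\beta}\lb^i_\db,\qquad
[\Db^i_\da,\D_{\beta\db}]=-\epsilon_{\da\db}\lambda^i_\beta,\qquad
\{\D^i_\alpha,\lb^j_\db\}=\epsilon^{ij}[\D_{\alpha\db},\Wb]. \label{bianchi}
\end{equation}
The field equation is $\{\D^+_\alpha,\lambda^+_\beta\}=0$, or equivalently
$\{\Db^+_\da,\lb^+_\db\}=0$. It implies
\begin{equation}
\{\D^-_\beta,\lambda^{+\beta}\}=[\Wb,W],\qquad
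[\D_{\alpha\db},\lb^{+\db}]=-[\Wb,\lambda^+_\alpha],\qquad
[\D_{\beta\da},\lambda^{+\beta}]=[W,\lb^+_\da]. \label{eom}
\end{equation}
An on-shell hypermultiplet is a superfield $q^+$, linear in the harmonic $u^+$, with
$\D^+_\alpha q^+=\Db^+_\da q^+=0$.

Take a Cartan-valued solution as the background. Each root or weight component of a
fluctuation sees an abelian background, which we again call $W,\Wb$. Its vacuum
values $m,\mb\neq0$ are the central charges. We denote by $\Gamma^H$ the Euclidean
one-loop action of one charged hypermultiplet, and by $\Gamma^V$ that of the vector
multiplet belonging to one pair of opposite roots. We call a background
\emph{holomorphic} if $\Wb=\mb$. Such a background obeys the field equation
automatically.

We expand in plane waves. Leg $a$ has the null wave vector
$k_{a\,\alpha\da}=\kappa_{a\alpha}\tilde\kappa_{a\da}$ and an odd doublet
$\chi^i_a$. We write
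\begin{gather}
e_a=\exp(k_a\cdot x+\theta^\alpha_i\eta^i_{a\alpha}),\qquad
\eta^i_{a\alpha}=\kappa_{a\alpha}\chi^i_a,\qquad
(\chi\chi')=\chi^i\chi'_i,\qquad \chi^{(2)}=\tfrac12(\chi\chi)=\chi^+\chi^-,\nonumber\\
\langle ab\rangle=\kappa_a^\beta\kappa_{b\beta},\qquad
[ab]=\tilde\kappa_a^\db\tilde\kappa_{b\db},\qquad
s_{ab}=2k_a\cdot k_b=\langle ab\rangle[ab].
\end{gather}
Since $k_a$ is $i$ times the momentum, $s_{ab}$ is the usual Mandelstam variable. Let
$I$ be the set of $W$ legs and $\bar I$ the set of $\Wb$ legs. Choose reference
spinors $r_\alpha=(0,1)$ and $\tilde r_\da$, and abbreviate $[\tilde r a]$ to $[ra]$.
On the slice $\bar\theta=0$ the background is
\begin{gather}
W=m+\sum_{a\in I}e_a,\qquad \Wb=\mb+\sum_{a\in\bar I}\chi_a^{(2)}e_a,\qquad
\D^i_\alpha=d^i_\alpha+r_\alpha\rho^i,\nonumber\\
\D_{\alpha\da}=\partial_{\alpha\da}
+\sum_{a\in I}\chi^{(2)}_a\varepsilon_{a\,\alpha\da}\,e_a
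+r_\alpha\partial_{1\da}K,\label{bg}\\
\varepsilon_{a\,\alpha\da}=\frac{\kappa_{a\alpha}\tilde r_\da}{[ra]},\qquad
\rho^i=\sum_{a\in\bar I}\frac{\chi^i_ae_a}{\langle ar\rangle},\qquad
K=\sum_{a\in\bar I}\frac{e_a}{\langle ar\rangle^2}.\nonumber
\end{gather}
Here $d^i_\alpha$ are the vacuum derivatives, with
$\{d^i_\alpha,d^j_\beta\}=\epsilon^{ij}\epsilon_{\alpha\beta}\mb$ and
$[d^i_\alpha,e_a]=\eta^i_{a\alpha}e_a$. Define $f,\bar f$ by
$[\D_{\alpha\da},\D_{\beta\db}]=\epsilon_{\da\db}f_{\alpha\beta}
+\epsilon_{\alpha\beta}\bar f_{\da\db}$. Substitution in (\ref{alg}),
(\ref{bianchi}) shows that the two kinds of wave have the components
\begin{equation}
(W-m,\lambda,f)=(1,\ \kappa\chi,\ -\kappa\kappa\chi^{(2)})\,e_a,\qquad
(\bar f,\lb,\Wb-\mb)=(\tilde\kappa\tilde\kappa,\ \tilde\kappa\chi,\ \chi^{(2)})\,e_a .
\end{equation}
They therefore exhaust the states of the massless multiplet.

Let $\Gamma_n$ be the part of $\Gamma$ linear in each of $n$ waves, stripped of the
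momentum delta function. We take $n\ge4$, since fewer legs admit no nontrivial real
kinematics. The two chiral halves of supersymmetry state that $\Gamma_n$ is divisible
by
\begin{equation}
\delta^4(Q)=Q^1_1Q^2_1Q^1_2Q^2_2=\int d^4\theta\,e^{\theta^\alpha_iQ^i_\alpha},
\qquad Q=\sum_a\eta_a,
\end{equation}
and that it is invariant under
\begin{equation}
\chi^i_a\to\chi^i_a+\zeta^i[ta] \label{shift}
\end{equation}
for every odd $\zeta^i$ and every dotted spinor $t$.

Now let $\fM$ be the space of \emph{half-analytic} superfields. These are the charged
$q^+$ on the slice that are linear in $u^+$ and obey only $\D^+_\alpha q^+=0$. This
condition is not dynamical. By (\ref{A1}), an element of $\fM$ amounts to an arbitrary
column $(q^i,\psi_\alpha)$ of functions of $x$, where $\psi_\alpha=\D^-_\alpha q^+$.

Let $X$ be $\D_{\gamma\dg}$ or $W$, and put $X^i_\alpha=[\D^i_\alpha,X]$. On shell
$\D^+_\alpha X^+_\beta=0$. Hence the operator
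\begin{equation}
\hat X=X+\Wb^{-1}X^{+\beta}\D^-_\beta \label{hat}
\end{equation}
commutes with $\D^+_\alpha$ and maps $\fM$ to itself. Explicitly,
\begin{equation}
\nabla_{\gamma\dg}\equiv\hat\D_{\gamma\dg}=\D_{\gamma\dg}+\Wb^{-1}\lb^+_\dg\D^-_\gamma,
\qquad \hat W=W+\Wb^{-1}\lambda^{+\beta}\D^-_\beta .
\end{equation}

These two operators absorb all the Yukawa couplings. We show in Appendix A that the
hypermultiplet obeys the scalar equation
\begin{equation}
\cH_Hq^+=0,\qquad \cH_H=-\nabla^2+\Wb\hat W. \label{HH}
\end{equation}
For the massive vector multiplet we impose the algebraic gauge $\delta\Wb=0$. The
gaugino fluctuations $\xi_\alpha=\delta\lambda^+_\alpha$ and
$\bar\xi^\da=\delta\lb^{+\da}$ then belong to $\fM$ and obey a Dirac equation with
the same $\nabla$ and $\hat W$:
\begin{equation}
\sigma\cdot\nabla\,\bar\xi+\Wb\xi=0,\qquad
\bar\sigma\cdot\nabla\,\xi+\hat W\bar\xi=0. \label{dirac}
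\end{equation}
Eliminating $\xi$ gives $\cH_V\Wb^{-1/2}\bar\xi=0$, where
$b_\mu=\frac12\partial_\mu\ln\Wb$ and
\begin{align}
\cH_V&=-\bar\sigma_\mu\sigma_\nu(\nabla_\mu-b_\mu)(\nabla_\nu+b_\nu)+\Wb\hat W\nonumber\\
&=-(\nabla_\mu+\bar\sigma_{\mu\nu}b_\nu)^2
-\tfrac12\bar\sigma_{\mu\nu}[\nabla_\mu,\nabla_\nu]+\Wb\hat W. \label{HV}
\end{align}
The second line uses $(\bar\sigma_{\mu\nu}b_\nu)^2=-3b^2$ and
$\partial\cdot b+2b^2=\partial^2\Wb/(2\Wb)=0$.

Appendix B shows that these operators also give the determinants:
\begin{equation}
\Gamma^H\simeq\STr\ln\cH_H,\qquad \Gamma^V\simeq-\STr\ln\cH_V. \label{dets}
\end{equation}
In the supertrace $q^i$ counts as even and $\psi_\alpha$ as odd. The sign $\simeq$
means equality, at each order $n$, up to a polynomial in $m$ at fixed $\mb$. That
polynomial is also determined in Appendix B.

\section{Proper-time techniques for half-analytic superfields}

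The space $\fM$ depends on the background. The change of frame
\begin{equation}
U=1+\Wb^{-1}\rho^+d^-_1
\end{equation}
maps it onto the vacuum space $\fM_0$, defined by $d^+_\alpha q^+=0$. In Appendix A we
find that
\begin{equation}
U\hat XU^{-1}=X'+\mb^{-1}(d^{+\beta}X')\,d^-_\beta,\qquad
X'=X+\frac{\rho^iX_{1i}}{\Wb}+\frac{\rho^{(2)}\,\D^-_1X^+_1}{\Wb^2}, \label{symbol}
\end{equation}
and that $d^+_\alpha d^+_\beta X'=0$. We call $X'$ the symbol of the operator.

For $X=\D_{1\dg}$ one has $X^i_1=0$. For $X=\D_{2\dg}$ one has
$X^i_1=\partial_{1\dg}\rho^i$ and $\D^-_1X^+_1=-\partial_{1\dg}\Wb$. For a wave $e_a$
in $W$ one has $X^i_1=\langle ar\rangle\chi^i_ae_a$ and
$\D^-_1X^+_1=-\langle ar\rangle^2\chi_a^{(2)}e_a$. Thus $\cH_H$ is conjugate to
$-(\partial+\cA)^2+m\mb+\cE$, where $\cA$ and $\cE$ have the symbols
\begin{align}
\cA^H_{\alpha\da}&=\sum_{a\in I}\chi_a^{(2)}\varepsilon_{a\,\alpha\da}\,e_a
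+r_\alpha\partial_{1\da}\Big(K+\frac{\rho^{(2)}}{\Wb}\Big),\nonumber\\
\cE^H&=m(\Wb-\mb)+\sum_{a\in I}e_a\Big(\Wb+\langle ar\rangle(\rho\chi_a)
-\langle ar\rangle^2\chi_a^{(2)}\frac{\rho^{(2)}}{\Wb}\Big). \label{AEH}
\end{align}
The noncommuting part of $\cA^H$ is proportional to $r_\alpha$, so
$\bar\sigma_{\mu\nu}[\cA^H_\mu,\cA^H_\nu]=0$. Therefore $\cH_V$ has the same form,
with the $2\times2$ matrix symbols
\begin{equation}
\cA^V_\mu=\cA^H_\mu+\tfrac12\bar\sigma_{\mu\nu}\partial_\nu\ln\Wb,\qquad
\cE^V=\cE^H-\bar\sigma_{\mu\nu}\partial_\mu\cA^H_\nu . \label{AEV}
\end{equation}

For a nonempty set $B$ of legs, let $\cA_B$ and $\cE_B$ be the coefficients of
$\prod_{a\in B}e_a$ in these expressions. Put $k_B=\sum_{a\in B}k_a$ and
$\eta_B=\sum_{a\in B}\eta_a$. The coefficients are elementary. For instance, that of
$\rho^{(2)}/\Wb$ is
\[
\frac{(-1)^{|B|}(|B|-2)!}{\mb^{|B|-1}}\sum_{\{a,b\}\subset B}
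\frac{(\chi_a\chi_b)}{\langle ar\rangle\langle br\rangle}
\prod_{c\in B\setminus\{a,b\}}\chi_c^{(2)},\qquad B\subset\bar I,\quad |B|\ge2 .
\]

We next identify the matrices by which the vertices act on the column
$(q^j,\psi_\beta)$. Define
\begin{equation}
\Theta(\eta)=\begin{pmatrix}0&\mb^{-1}\eta^{i\beta}\\ \eta_{j\alpha}&0\end{pmatrix},
\qquad M^i{}_j=\eta^{i\beta}\eta_{j\beta},\qquad
\eta\cdot\eta'=\eta^{i\alpha}\eta'_{i\alpha}=-\eta'\cdot\eta .
\end{equation}
Consider a term $Y=y\,e^{k\cdot x+\theta\eta}$ of a symbol. The condition
$d^+_\alpha d^+_\beta Y=0$ says that $yM=0$. It follows that $y\Theta^3=0$, and that
$\frac12y\Theta^2$ has only the lower block $y\,\eta^-_\alpha\eta^{+\beta}/\mb$.
Comparing with (\ref{hat}) and (\ref{A2}) in the vacuum, we see that $Y$ acts at
$\theta=0$ as
\begin{equation}
y\,e^{k\cdot x}\big(1+\Theta+\tfrac12\Theta^2\big)=y\,e^{k\cdot x}\,e^{\Theta(\eta)} .
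\end{equation}

Both blocks of $[\Theta(\eta),\Theta(\eta')]$ are antisymmetric in a pair of doublet
indices, hence proportional to the unit matrix. Taking their traces gives
$[\Theta(\eta),\Theta(\eta')]=\eta\cdot\eta'/\mb$. Moreover $\str\Theta^p=0$ for
$p<4$, and $\str\Theta^4=2\tr M^2/\mb^2=24\,\delta^4(\eta)/\mb^2$.

Place the vertices at points $u_B\in[0,1]$ and order them with $u$ decreasing from
left to right; denote this ordering by $\mathcal T$. With $u_{BC}=u_B-u_C$, put
\begin{equation}
G_{BC}=|u_{BC}|-u_{BC}^2,\qquad \dot G_{BC}=\operatorname{sgn}u_{BC}-2u_{BC},\qquad
\ddot G_{BC}=2\delta(u_{BC})-2 .
\end{equation}
For any partition of the legs into sets $B$, the Baker--Campbell--Hausdorff formula
yields
\begin{equation}
\str\,\mathcal T\prod_Be^{\Theta(\eta_B)}=\frac{\delta^4(Q)}{\mb^2}
\exp\Big(\frac1{2\mb}\sum_{B<C}\dot G_{BC}\,\eta_B\cdot\eta_C\Big). \label{trace}
\end{equation}
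We were free to replace $\operatorname{sgn}u_{BC}$ by $\dot G_{BC}$, because
$\sum_{B<C}u_{BC}\,\eta_B\cdot\eta_C=\sum_Bu_B\,\eta_B\cdot Q$ is annihilated by
$\delta^4(Q)$. This one identity replaces the spinor-derivative algebra and the
harmonic integrals of the supergraph method.

It remains to integrate over the loop momentum. Write
$\STr\ln\cH=-\int_0^\infty\frac{dT}T\STr e^{-T\cH}$ and expand in the perturbation
$\{\partial_\mu,\cA_\mu\}+\cA^2-\cE$, with vertex $B$ at time $Tu_B$. The eigenvalue
of $\partial$ jumps by $k_B$ at $u_B$. By momentum conservation it equals
$\ell+\frac12\sum_Bk_B\dot G(u-u_B)$, where $\ell$ is its mean over the loop. The
product of the free heat kernels is then
\[
\exp\Big[T\ell^2-Tm\mb-T\sum_{B<C}k_B\cdot k_C\,G_{BC}\Big],
\]
and a vertex linear in $\cA$ or $\cE$ is
$T\big(2\ell\cdot\cA_B+\sum_{C\ne B}\dot G_{BC}\,\cA_B\cdot k_C-\cE_B\big)$.

The Gaussian integral over imaginary $\ell$ gives $(4\pi T)^{-2}$ and the contraction
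$\langle\ell_\mu\ell_\nu\rangle=-\delta_{\mu\nu}/(2T)$. A contracted pair thus
contributes $-2T\cA_B\cdot\cA_C$. Together with the seagull term $\cA^2$ this makes
$T\ddot G_{BC}\,\cA_B\cdot\cA_C$. In the delta-function term the two orders of $B$
and $C$ are to be averaged.

\section{One-loop effective action to all orders in derivatives}

We first treat a single charged multiplet. The proper-time integrals are derivatives
of Seiberg's prepotential:
\begin{equation}
-\frac1{16\pi^2\mb^2}\int_0^\infty dT\,T^{l-3}e^{-T\mb z}=(-\mb)^{-l}\cF^{(l)}(z),
\qquad \cF(z)=\frac{z^2}{32\pi^2}\ln\frac z\Lambda . \label{F}
\end{equation}
This holds as written for $l\ge3$. For $l<3$ it holds after differentiation in $z$,
which is all that (\ref{dets}) requires. We take $m\mb>0$ and momenta small enough
for convergence. Other values are reached by analytic continuation.

Combining (\ref{dets}), (\ref{trace}) and (\ref{F}), we obtain $\Gamma_n\simeq\cM_n$,
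where
\begin{align}
\cM_n={}&\delta^4(Q)\sum_{\pi}\sum_{P}\int_{[0,1]^{|\pi|}}\prod_{B\in\pi}du_B\;
\cF^{(|\pi|-|P|)}\Big(m+\frac1\mb\sum_{B<C}k_B\cdot k_C\,G_{BC}\Big)\nonumber\\
&\times\exp\Big(\frac1{2\mb}\sum_{B<C}\dot G_{BC}\,\eta_B\cdot\eta_C\Big)\label{master}\\
&\times\bigg\langle\prod_{\{B,C\}\in P}\frac{-\ddot G_{BC}\,\cA_B\cdot\cA_C}{\mb}
\prod_{B\ \mathrm{unpaired}}
\frac{\cE_B-\sum_{C\ne B}\dot G_{BC}\,\cA_B\cdot k_C}{\mb}\bigg\rangle .\nonumber
\end{align}
Here $\pi$ runs over the partitions of the $n$ legs into nonempty sets. The sum over
$P$ runs over all collections of disjoint pairs of these sets, including the empty
collection. For the hypermultiplet one uses (\ref{AEH}) and omits the angular
brackets. For the vector multiplet one uses (\ref{AEV}), and
$\langle\cdots\rangle=-\tr\mathcal T(\cdots)$ is minus the ordered $2\times2$ trace.

Let $[\cM_n]_-$ be $\cM_n$ with the finitely many terms $m^p$ and $m^p\ln m$,
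$p\ge0$, of its large-$m$ expansion subtracted. With the polynomial fixed in
Appendix B, the complete answer is
\begin{equation}
\boxed{\ \Gamma_n=[\cM_n]_-+c\;\delta_{I,\emptyset}\;\cF^{(n)}(\mb)\,\bar\delta_n\ },
\qquad c^H=1,\quad c^V=-2. \label{full}
\end{equation}
The last term is the $n$-leg part of $c\int d^4x\,d^4\bar\theta\,\cF(\Wb)$. Its
Grassmann factor is
\[
\bar\delta_n=[12]^2\prod_{a\ge3}
\Big(\chi_a+\frac{[2a]\chi_1+[a1]\chi_2}{[12]}\Big)^{(2)} .
\]

Let us now specialize to the holomorphic sector, $\bar I=\emptyset$. Only one-leg
sets occur, with $\cE_a=\mb$ and $\cA_a=\chi_a^{(2)}\varepsilon_a$. There are no
pairings, since $\varepsilon_a\cdot\varepsilon_b=0$. The $2\times2$ matrices are
trivial, since $\bar f=0$. Each vertex factor exponentiates because $\chi_a^{(2)}$
squares to zero. We have
$\varepsilon_a\cdot k_b=\langle ab\rangle[rb]/(2[ra])$ and
$\eta_a\cdot\eta_b=\langle ab\rangle(\chi_a\chi_b)$. The coefficient of
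$-\dot G_{ab}/(2\mb)$ in the total exponent is therefore a perfect square:
\begin{equation}
\Omega_{ab}=\langle ab\rangle\Big(\frac{[rb]}{[ra]}\chi_a^{(2)}
+\frac{[ra]}{[rb]}\chi_b^{(2)}-(\chi_a\chi_b)\Big)
=\langle ab\rangle[ra][rb]\,(\nu_a-\nu_b)^{(2)},\qquad \nu_a=\frac{\chi_a}{[ra]} .
\end{equation}
Nothing has to be subtracted, and the exact holomorphic action is
$\Gamma_n=c\,\Phi_n$, with
\begin{equation}
\boxed{\ \Phi_n=\delta^4(Q)\int_{[0,1]^n}d^nu\;
\cF^{(n)}\Big(m+\frac1{2\mb}\sum_{a<b}s_{ab}G_{ab}\Big)
\exp\Big(-\frac1{2\mb}\sum_{a<b}\dot G_{ab}\,\Omega_{ab}\Big)\ } \label{hol}
\end{equation}
The reflection $u_a\to1-u_a$ removes the odd powers of $\Omega$.

The expansion of (\ref{hol}) in $1/\mb$ is the derivative expansion. To obtain its
first terms, note that $\sum_{a<b}s_{ab}=0$ and $\Omega_{ab}^2=0$. The functions
$G_{ab}-\frac16$ and $\dot G_{ab}$, $a<b$, have zero mean and are mutually
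orthogonal, and $\int(G_{ab}-\frac16)^2=\frac1{180}$. Hence
\begin{equation}
\Phi_n=\delta^4(Q)\Big[\cF^{(n)}(m)
+\frac{\cF^{(n+2)}(m)}{1440\,\mb^2}\sum_{a<b}s_{ab}^2+O(\mb^{-3})\Big]. \label{exp}
\end{equation}
Summed over $n$, this is
\begin{equation}
\Gamma_{\rm hol}=\frac c{32\pi^2}\int d^4x\,d^4\theta\,\Big[W^2\ln\frac W\Lambda
-\frac{\partial_\mu\partial_\nu W\,\partial_\mu\partial_\nu W}{360\,\mb^2\,W^2}
+O(\mb^{-3})\Big]. \label{holact}
\end{equation}
For $c=-2$ the first term is the result of \cite{EI}, up to the overall sign between
Euclidean and Minkowski actions. The second term is invisible in the constant-field
approximation.

The extension to a semisimple gauge group is immediate, since the quadratic action is
diagonal in roots and weights. Let leg $a$ point along the Cartan generator $h_a$.
Let $W_0$ be the vacuum value and $\mu_{\mathsf w}$ the bare hypermultiplet masses.
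Wherever all charged multiplets are massive,
\begin{equation}
\Gamma_n=\sum_{\text{roots }\mathsf a>0}\ \prod_a\mathsf a(h_a)\;
\Gamma^V_n\Big|_{m=\mathsf a(W_0)}
+\sum_{\text{weights }\mathsf w}\ \prod_a\mathsf w(h_a)\;
\Gamma^H_n\Big|_{m=\mathsf w(W_0)+\mu_{\mathsf w}} .
\end{equation}

In $N=4$ SYM theory the weights $\pm\mathsf a$ contribute equally, so each positive
root gives $\Gamma^{N=4}=\Gamma^V+2\Gamma^H$. The terms of (\ref{master}) without
$\bar\sigma_{\mu\nu}$ cancel in this sum, as does the last term of (\ref{full}). The
terms with one $\bar\sigma_{\mu\nu}$ have zero trace. By (\ref{AEV}), each
$\bar\sigma_{\mu\nu}$ uses up at least one $\Wb$ leg. Therefore, at all momenta,
\begin{equation}
\Gamma_n^{N=4}=0\qquad\text{for }|\bar I|\le1 .
\end{equation}

Now let $\bar I=\{1,2\}$ and set $\chi_1=\chi_2=0$. Then $\rho=0$ and $\Wb=\mb$. Legs
1 and 2 must both enter through the last term of $\cE^V$, which for leg $a$ is the
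matrix $-\tilde\kappa_a^\da\tilde\kappa_{a\db}$. The angular bracket of the two
matrices equals $[12]^2$. What remains is the holomorphic integrand at
$\chi_1=\chi_2=0$, except that $\cE_1$ and $\cE_2$ equal $1$ instead of $\mb$. Thus
\begin{equation}
\boxed{\ \Gamma_n^{N=4}(\Wb_1,\Wb_2,W_3,\dots,W_n)
=\frac{[12]^2}{\mb^2}\;\Gamma_n^H(W_1,W_2,W_3,\dots,W_n)\ } \label{ladder}
\end{equation}
Both sides are invariant under (\ref{shift}), which can be used to set
$\chi_1=\chi_2=0$ whenever $[12]\neq0$. So (\ref{ladder}) holds for all $\chi_a$.

At lowest order, $\cF^{(n)}(m)/\mb^2$ equals
$-(4\pi)^{-2}\partial_m^{n-2}\partial_{\mb}^2(\ln m\ln\mb)$. Relation (\ref{ladder})
thus turns Seiberg's prepotential into the $N=4$ term $\ln W\ln\Wb$, with the known
magnitude $(4\pi)^{-2}$ of its coefficient \cite{BBK,KM1}. It ties together all their
derivative corrections in the same way.

We close this section with three checks.

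The first concerns the supersymmetry (\ref{shift}), which was not used in deriving
(\ref{hol}). By the Schouten identity it changes $\Omega_{ab}$ by
$[tr]\,s_{ab}\,(\zeta(\nu_a-\nu_b))$. The integrand of (\ref{hol}) then changes by
\[
-[tr]\sum_a(\zeta\nu_a)\frac{\partial}{\partial u_a}
\Big[\cF^{(n-1)}(\cdots)\exp(\cdots)\Big].
\]
The derivative of the exponential drops out here, because
$(\nu_a-\nu_b)^i\,\Omega_{ab}=0$. The integrand is periodic in each $u_a$, so
$\Phi_n$ is invariant.

The second is a comparison with known results. Invariance under (\ref{shift}) bounds
the Grassmann degree of $\Phi_n$ by $2n-4$, so the exponential can be dropped for
$n=4,5$. Then (\ref{ladder}) gives the sums of scalar boxes and pentagons found in
\cite{CHW,BGHLW}. For $n=4$ the relative correction in (\ref{exp}) is
$(s^2+t^2+u^2)/(120\,m^2\mb^2)$, as in eq.~(2.14) of \cite{BGHLW}. For the
hypermultiplet with $\bar I=\{1,2\}$ and $\chi_1=\chi_2=0$, the leading term of
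(\ref{master}) is $\delta^4(Q)\cF^{(n)}(m)/\mb^2$ times
\[
(\cA_1\cdot k_2)(\cA_2\cdot k_1)\int\dot G_{12}\dot G_{21}
=\Big(-\frac{[12]^2}4\Big)\Big(-\frac13\Big)=\frac{[12]^2}{12}.
\]
This is one twelfth of the $N=4$ value, in agreement with the coefficient
$1/(192\pi^2)$ of \cite{KM2}.

The third tests the symmetry between $W$ and $\Wb$, which (\ref{master}) hides. Let
$I=\emptyset$. At Grassmann degree four, all $\chi_a$ outside $\delta^4(Q)$ can be
set to zero. Then $\cM^H_n=\delta^4(Q)S_n/\mb^2$, where $S_n$ is the amplitude for
$n$ photons $\bar f$ and a charged scalar loop. The scalar Euler--Heisenberg
Lagrangian gives
\[
S_4=-\frac{[12]^2[34]^2+[13]^2[24]^2+[14]^2[23]^2}{16\pi^2\cdot120\,m^2\mb^2}+\cdots .
\]
With this value, (\ref{full}) reproduces the conjugate of (\ref{exp}), including the
sign. For $n\ge5$ the conjugate of (\ref{ladder}) now gives
\[
\Gamma_n^{N=4}(f_1,f_2,\bar f_3,\dots,\bar f_n)=\frac{\langle12\rangle^4}{(m\mb)^2}\,S_n .
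\]
This is the massive abelian counterpart of the dimension-shift relation conjectured
in \cite{BDDK} and proved in \cite{BJO}. That relation is the closest earlier analogue
of (\ref{ladder}) known to us. It concerns the pure photon component, whereas
(\ref{ladder}) holds at every Grassmann degree.

\section{Conclusions}

We have reduced the on-shell one-loop action of the Cartan vector multiplets of
$N=2$ SYM theory with hypermultiplets to the parameter integrals (\ref{master}),
(\ref{full}). No restriction is placed on the number of legs, their components or
their momenta. The central charge $\mb$ turns half of the Grassmann coordinates into
a Clifford algebra. Seiberg's action is the limit $\mb\to\infty$, in which they
anticommute again. At finite $\mb$ the same prepotential generates every holomorphic
derivative correction through (\ref{hol}). Through (\ref{ladder}) it also generates
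the $N=4$ action at second order in the fluctuation of $\Wb$.

The results are confined to one loop and to vanishing background hypermultiplets. They
do not determine terms proportional to the classical field equations, which can be
changed by field redefinitions. It remains to be seen whether the reduction
(\ref{HH}), (\ref{dirac}) extends to hypermultiplet backgrounds, and whether
(\ref{ladder}) has an analogue at two loops.

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We derive (\ref{HH}), (\ref{dirac}) and (\ref{symbol}). For $q^+\in\fM$, the algebra
(\ref{alg}) gives
\begin{equation}
\psi_\alpha=\D^-_\alpha q^+=-\D^+_\alpha q^-,\qquad \D^-_\alpha q^-=0,\qquad
\D^\pm_\alpha\psi_\beta=\epsilon_{\alpha\beta}\Wb q^\pm . \label{A1}
\end{equation}
This system is consistent with (\ref{alg}). It fixes the $\theta$-dependence for
arbitrary values of $(q^i,\psi_\alpha)$ at $\theta=0$. It also gives
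\begin{equation}
\D^-_\alpha\hat Xq^+=X\psi_\alpha+X^-_\alpha q^+-X^+_\alpha q^-
+\Wb^{-1}(\D^-_\alpha X^{+\beta})\psi_\beta . \label{A2}
\end{equation}

\emph{The hypermultiplet.} Suppose also that $\Db^+_\da q^+=0$, and put
$\bar\psi_\da=\Db^-_\da q^+=-\Db^+_\da q^-$. Then
$\Db^\pm_\da\psi_\beta=-\D_{\beta\da}q^\pm$ and
$\Db^+_\db\bar\psi_\da=\epsilon_{\db\da}Wq^+$. Applying $\Db^-_\da$ to
$2\Wb q^+=\epsilon^{\alpha\beta}\D^+_\alpha\psi_\beta$ gives
\begin{equation}
\Wb\bar\psi_\da=\epsilon^{\alpha\beta}\D_{\alpha\da}\psi_\beta
+\lb^+_\da q^--\lb^-_\da q^+ . \label{A3}
\end{equation}
Applying $\epsilon^{\db\da}\Db^+_\db$ to this gives the usual analytic wave equation
\begin{equation}
(-\D^2+\Wb W)q^++\lambda^{+\alpha}\psi_\alpha+\lb^{+\da}\bar\psi_\da=0, \label{A4}
\end{equation}
where $\D^2=\D_\mu\D_\mu$. Next, with $\omega=\nabla-\D$, eqs.~(\ref{bianchi}) and
(\ref{A1}) give
\begin{align*}
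\D_{\alpha\da}\omega_{\beta\db}q^+&=\partial_{\alpha\da}(\lb^+_\db/\Wb)\,\psi_\beta
+\Wb^{-1}\lb^+_\db\D_{\alpha\da}\psi_\beta,\\
\omega_{\beta\db}\D_{\alpha\da}q^+&=\Wb^{-1}\lb^+_\db
\big(\D_{\alpha\da}\psi_\beta-\epsilon_{\alpha\beta}\lb^-_\da q^+\big),\\
\omega_{\alpha\da}\omega_{\beta\db}q^+&=-\Wb^{-2}\lb^+_\da
\big(\partial_{\alpha\db}\Wb\,\psi_\beta+\epsilon_{\alpha\beta}\Wb\lb^+_\db q^-\big).
\end{align*}
Add these and contract with $\frac12\epsilon^{\alpha\beta}\epsilon^{\da\db}$. The two
terms with $\partial\Wb$ cancel, and the term with $\partial\lb$ vanishes by
(\ref{eom}). The rest is $\Wb^{-1}\epsilon^{\da\db}\lb^+_\db$ times the right-hand
side of (\ref{A3}). Hence $(\nabla^2-\D^2)q^+=-\lb^{+\da}\bar\psi_\da$, and
(\ref{A4}) becomes (\ref{HH}).

\emph{The vector multiplet.} Since $\Wb$ is invertible on a root space, the gauge
$\delta\Wb=0$ can always be reached. Linearizing $[\D^i_\alpha,\Wb]=0$ then gives
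$\delta\D^i_\alpha=0$. Consequently $\D^+_\alpha\xi=\D^+_\alpha\bar\xi=0$. Put
$a_{\alpha\da}=\delta\D_{\alpha\da}$. The last equation of (\ref{bianchi}) and the
first of (\ref{eom}) give
\begin{equation}
\Wb a_{\alpha\db}=\D^-_\alpha\bar\xi_\db,\qquad \Wb\,\delta W=\D^-_\beta\xi^\beta .
\label{A5}
\end{equation}
The other two equations of (\ref{eom}) linearize to
\[
\D_{\alpha\db}\bar\xi^\db-\lb^{+\db}a_{\alpha\db}+\Wb\xi_\alpha=0,\qquad
\D_{\beta\da}\xi^\beta+\lb^+_\da\,\delta W=W\bar\xi_\da+\lambda^{+\beta}a_{\beta\da} .
\]
By (\ref{A5}) these read $\nabla_{\alpha\db}\bar\xi^\db+\Wb\xi_\alpha=0$ and
$\nabla_{\beta\da}\xi^\beta=\hat W\bar\xi_\da$. This is (\ref{dirac}).

\emph{The change of frame.} From (\ref{bg}) we have $\D^i_1=d^i_1$,
$\D^i_2=d^i_2+\rho^i$, $d^+_\alpha\rho^+=0$ and $d^-_1\rho^+=\mb-\Wb$. Let
$q'^+=Uq^+=q^++\Wb^{-1}\rho^+\psi_1$. Using (\ref{A1}), we find $d^+_1q'^+=0$ and
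$d^+_2q'^+=-\rho^+q^++\rho^+q^+=0$. The components $\psi'_\alpha=d^-_\alpha q'^+$ are
\begin{equation}
\psi'_1=\frac{\mb}{\Wb}\,\psi_1,\qquad
\psi'_2=\psi_2-\rho^-q^++\rho^+q^-+(\text{a multiple of }\psi_1). \label{A6}
\end{equation}
So $U$ acts on columns as an invertible triangular matrix, with no derivatives and no
dependence on $m$.

Now insert (\ref{A2}) in $U\hat Xq^+=\hat Xq^++\Wb^{-1}\rho^+\D^-_1\hat Xq^+$, and
work modulo undifferentiated multiples of $\psi'_\alpha$. We may then replace
$Xq^++\Wb^{-1}\rho^+X\psi_1$ by $Xq'^+$. In the other terms we may put $\psi_1=0$,
$q=q'$ and $\psi_2=\rho^-q'^+-\rho^+q'^-$. Since $X^{+2}=X^+_1$, the result is
\[
Xq'^++\Wb^{-1}X_1^+(\rho^-q'^+-\rho^+q'^-)
+\Wb^{-1}\rho^+(X^-_1q'^+-X^+_1q'^-)+\Wb^{-2}\rho^{(2)}(\D^-_1X^+_1)\,q'^+ .
\]
The terms with $q'^-$ cancel, leaving $X'q'^+$. Thus
$U\hat XU^{-1}=X'+v^\beta d^-_\beta$ for some odd $v^\beta$. This operator preserves
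$\fM_0$, so
\[
(d^+_\alpha X'-\mb\,v_\alpha)\,q'^++(d^+_\alpha v^\beta)\,\psi'_\beta=0
\]
for arbitrary $q'^+$ and $\psi'_\beta$. Therefore $v_\alpha=d^+_\alpha X'/\mb$ and
$d^+_\alpha d^+_\beta X'=0$, which proves (\ref{symbol}).

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

We prove (\ref{dets}) and (\ref{full}). The one-loop action is the logarithm of the
superdeterminant of the component Hessian, with the usual gauge-fixing and ghost
terms. Auxiliary fields are eliminated algebraically, and the renormalization
preserves supersymmetry.

\emph{Allowed manipulations.} At order $n$, every loop integrand below is a
polynomial in $m$ and the loop momentum $p$, divided by factors
$(p+p')^2+{\rm const}\cdot m\mb$. A derivative $\partial_m$ either lowers the degree
of the numerator in $m$ or improves the decay by two powers of $p$. After enough such
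derivatives the integral converges absolutely, and $p$ may be shifted. The supertrace
is then cyclic. Hence $\STr\ln(L_1L_2)\simeq\STr\ln L_1+\STr\ln L_2$, and factors
independent of $m$ may be dropped. Anomalous Jacobians and regularization ambiguities
can affect only the polynomial allowed by $\simeq$.

\emph{Gauge independence.} Let $\phi,\bar\phi$ be the lowest components of $W,\Wb$.
Write a root fluctuation as $h+R\epsilon$, where $R$ generates gauge transformations
and $h$ has $\delta\bar\phi=0$. The Jacobian is $\det\bar\phi$ and can be dropped. On
shell the quadratic action depends only on $h$. For a gauge function $\mathcal G$ and
any finite nonzero gauge parameter, the integral over $\epsilon$ cancels the ghost
determinant of $\mathcal GR$. This is the standard argument \cite{Kallosh}. It leaves
the Hessian restricted to $\delta\bar\phi=0$, without ghosts. The omitted field
equation follows from the others by the Noether identity, since $\bar\phi$ is
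invertible.

\emph{Reduction to Laplace type.} In the hypermultiplet Hessian the
$\bar\psi\bar\psi$ block is multiplication by $\bar\phi$. Take the Schur complement of
this block and multiply the $\psi$ rows by $\bar\phi$. The result is an operator
$L=-\partial^2+(\text{lower order})$ on $(q^i,\psi_\alpha)$.

For the vector multiplet the algebraic blocks are those of $\xi$ and $\delta\phi$.
They are proportional to $\bar\phi$ and $\bar\phi^2$ and do not mix. In
six-dimensional notation the bosonic quadratic form is
$|\D_Ma_N|^2-|\D^Ma_M|^2$ plus terms without derivatives of the fluctuations. The
metric pairs $\delta\phi$ with $\delta\bar\phi=0$, so $\delta\phi$ is absent from the
first term. It enters $\D^Ma_M$ algebraically, and its elimination removes the term
$(\partial\cdot a)^2$. The elimination of $\xi$ gives $\bar\xi$ a second-order
operator with scalar leading part. All mixing terms are at most of first order. After
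rescaling by powers of $\bar\phi$ we again get $L=-\partial^2+(\text{lower order})$.
It acts on $\bar\phi^{-1/2}(\bar\xi^{i\da},\bar\phi\,a_\alpha{}^\da)$, which by
(\ref{A5}) is the column of $\Wb^{-1/2}\bar\xi^\da$. The statistics of this column
are reversed, which accounts for the minus sign in (\ref{dets}).

In both cases a local solution of $Lv=0$ gives a solution of the linearized component
equations, hence of the superfield equations. By Appendix A it satisfies $\cH v=0$.
The difference $L-\cH$ is at most of first order. By the Cauchy--Kovalevskaya theorem,
$v$ and $\partial v$ can be prescribed freely at any point. Thus $L=\cH$, and
(\ref{dets}) follows.

\emph{The polynomial.} At small momenta $\Gamma_n$ is a series of local terms
multiplied by $m^{-p}\mb^{-q}$, with integer $p,q$ and possibly a logarithm. Let
$\Pi$ keep the terms with $p>0$, and $\bar\Pi$ those with $q>0$. Then
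\begin{equation}
\Gamma_n=\Pi\,\Gamma_n+(1-\Pi)\bar\Pi\,\Gamma_n+(1-\Pi)(1-\bar\Pi)\,\Gamma_n .
\label{B1}
\end{equation}
Since $\Gamma_n\simeq\cM_n$, the first term is $[\cM_n]_-$.

In (\ref{master}) no factor contains a positive power of $\mb$. The only vertex
factor that survives at $\mb=\infty$ is $\cE_a/\mb=1$ for a single leg $a\in I$.
Therefore
\[
(1-\bar\Pi)\Pi\,\Gamma_n=c\,\delta_{\bar I,\emptyset}\,\cF^{(n)}(m)\,\delta^4(Q),
\]
which is the $n$-leg part of $c\int d^4x\,d^4\theta\,\cF(W)$. The one-loop action is
invariant under the reflection that exchanges dotted with undotted indices and $W$
with $\Wb$. So the second term of (\ref{B1}) is the $n$-leg part of
$c\int d^4x\,d^4\bar\theta\,\cF(\Wb)$.

The third term has no negative power of either mass. By dimensional analysis it
vanishes for $n>4$. For $n=4$, gauge invariance leaves only a potential for the
Cartan scalars, and supersymmetry excludes such a potential. This proves (\ref{full}).

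\end{document}
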